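\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\widetilde{\Lambda}}

\begin{document}

\begin{abstract}
Let $H_m=\liminf_{n\to\infty}(p_{n+m}-p_n)$. The bounds known for $H_m$ are exponential in $m$, even under the Elliott--Halberstam conjecture. We deduce the conjectured order of magnitude $H_m\asymp m\log m$, and also the twin prime conjecture, from hypotheses in which no primes appear. They say that correlations of truncated divisor sums take the value predicted by the Chinese remainder theorem. The hypotheses are unproved, so the results are conditional.
\end{abstract}

\title{Gaps between primes and correlations of divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
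\maketitle

\section{Introduction}

Two questions drive the study of $H_m=\liminf_{n\to\infty}(p_{n+m}-p_n)$: whether $H_1=2$, and how fast $H_m$ grows. Building on Goldston, Pintz and Y\i ld\i r\i m~\cite{GPY}, Zhang~\cite{Zh} proved that $H_1$ is finite. The bound was lowered to $600$ by Maynard~\cite{May}, to $246$ by Polymath~\cite{Poly} and to $240$ by Stadlmann~\cite{St2}. Later preprints announce further improvements; see the account in~\cite{Lew}.

For large $m$ the prime tuples conjecture predicts $H_m\asymp m\log m$, and the lower bound is known. The best upper bound we know of is Stadlmann's $H_m\ll\exp(3.8075m)$~\cite{St1}. Standard conjectures have not closed this gap. The Elliott--Halberstam conjecture gives $H_m\ll me^{2m}$, and its generalization gives $H_1\le6$, at which point the parity problem stops the sieve~\cite{Poly}.

All these results start from the distribution of primes in progressions. We reduce both questions to the distribution of \emph{integers} in progressions. A \emph{divisor sum of level $D$} is a function
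\[
f(n)=\sum_{d\mid n,\ d\le D}\mu^2(d)\alpha(d),\qquad |\alpha(d)|\le\tau(d)^2 .
\]
A \emph{system of height $K$} is a list of distinct forms $\psi_i(n)=a_in+b_i$ with $(a_i,b_i)=1$ and $1\le a_i,b_i\le K$. If $f_1,\dots,f_s$ have levels $D_1,\dots,D_s$, then $\Phi(n)=\prod_i f_i(\psi_i(n))$ is periodic, and we write $\E\Phi$ for its mean over a period. We ask whether
\begin{equation}\label{corr}
\sum_{n\in I}\big(\Phi(n)-\E\Phi\big)\ll_A\frac{y}{(\log y)^A}\qquad\text{for all intervals }I\subseteq[0,y]\text{ and all }A>0,
\end{equation}
uniformly in the divisor sums and the forms. The left side is trivially $O(\prod_iD_i(\log 2D_i)^3)$.

\begin{defn}[Correlation hypotheses]\label{hyp}\
\begin{itemize}
\item[$\mathrm A(L)$:] Whenever $\theta_1,\dots,\theta_s\in[0,1)$ and $\sum_i\theta_i<L$, there is $\kappa>0$ such that \eqref{corr} holds for $D_i=y^{\theta_i}$ and $K=y^\kappa$.
\item[$\mathrm B(\theta)$:] For every $s$ and $\kappa$, \eqref{corr} holds for $D_1=\dots=D_s=y^\theta$ and $K=y^\kappa$.
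\item[$\mathrm U$:] For every $c\in(0,1)$, \eqref{corr} holds for $s=2$, $D_1=D_2=y\exp(-(\log y)^c)$ and $K=\exp((\log y)^{c/2})$.
\end{itemize}
\end{defn}

Note that $\mathrm A(1)$ is trivially true. Let $H(k)$ be the least diameter of an admissible $k$-tuple. It is known that $(\frac12+o(1))k\log k\le H(k)\le(1+o(1))k\log k$; see~\cite{Poly}.

\begin{thm}\label{T1}
{\rm(i)} Assume $\mathrm A(L)$ for some $L>1$ and put $\vartheta=\min\{L-1,L/2\}$. Then $H_m\ll\exp((2/\vartheta+\varepsilon)m)$ for every $\varepsilon>0$.

{\rm(ii)} Assume $\mathrm A(4m)$. Then every admissible $(2m+1)$-tuple has infinitely many translates containing at least $m+1$ primes. In particular, $H_m\le H(2m+1)$.
\end{thm}

Level $L=1.526$ would improve the unconditional exponent, and any $L>2$ goes beyond what is known under Elliott--Halberstam. If $\mathrm A(L)$ holds for all $L$, then $H_2\le12$ and
\[
(\tfrac12+o(1))\,m\log m\le H_m\le(2+o(1))\,m\log m .
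\]
For the order of magnitude, very short divisor sums are enough.

\begin{thm}\label{T2}
Assume $\mathrm B(\theta)$ for a single $\theta\in(0,1)$. Then $H_m\asymp m\log m$. Moreover, for each $r$ there is $d\ge1$ such that $n,n+d,\dots,n+(r-1)d$ are all prime for infinitely many $n$.
\end{thm}

With two long divisor sums, the same method passes the parity barrier.

\begin{thm}\label{T3}
Assume $\mathrm U$. Then $H_1=2$. More precisely, with $\mathfrak S_2=2\prod_{p>2}(1-(p-1)^{-2})$,
\[
\int_{\sqrt X}^X\Big|\frac1x\sum_{x\le n\le2x}\Lambda(n)\Lambda(n+2)-\mathfrak S_2\Big|\frac{dx}x=o(\log X).
\]
\end{thm}

These theorems fall short of a new unconditional bound. We have not proved the hypotheses in any range that would give one. For $s=2$, Poisson summation turns \eqref{corr} into a question on Kloosterman fractions, and the estimates of~\cite{DFI,BC} are far from what $\mathrm U$ requires.

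\subsection{Proof strategy}
It goes back to Goldston and Y\i ld\i r\i m~\cite{GY} that correlations of divisor sums with each other \emph{and with the primes} detect small gaps. Our task is to derive the second kind of correlation from the first.

As in Bombieri's asymptotic sieve~\cite{Bom}, we write $\Lambda$ as a divisor sum of level almost $x$ plus a remainder $g$ that carries the parity information. We arrange that $g(pm)=-g(m)$ for all primes $p\nmid m$ above a small threshold, and that $|g|$ lies below a short sieve weight of bounded mean. The orthogonality criterion of Daboussi and K\'atai~\cite{Kat} (see also~\cite{BSZ}) then applies with no logarithmic loss. It bounds the correlation of $g$ with a sieve weight $\nu$ in terms of sums of $\nu(pm)\nu(p'm)$, which are again correlations of divisor sums. For twin primes one term remains, the correlation of $g$ with itself. We bound it by a theorem of Tao and Ter\"av\"ainen~\cite{TT}, which builds on~\cite{HR,Pil}.

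That a high Type~I level and a narrow Type~II range detect primes is a principle of Friedlander and Iwaniec~\cite{FI}, developed by Ford and Maynard~\cite{FM}. Fouvry and Radziwi\l\l~\cite{FR} used dispersion with a very short variable. The closest conditional results we know of are those of Murty and Vatwani~\cite{MV} on twin primes and Lau~\cite{Lau} on limit points of prime gaps. Both assume the equidistribution of primes, and the former also that of $\Lambda(n)\mu(n+2)$.

\subsection{Structure of the paper}
Section~\ref{S2} sets up the sieve. Section~\ref{S3} contains the main step, which evaluates a sieve weight on the primes. Section~\ref{S4} checks the requirements of that step under $\mathrm A(L)$ and $\mathrm B(\theta)$. Section~\ref{S5} proves the theorems.

\subsection{Notation}
The letters $p,p',\ell$ denote primes, $n^*$ is the product of the distinct primes dividing $n$, and $\omega(n)$ is their number. We take $x\to\infty$ and $w=\log\log\log x+O(1)$, and put
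\[
W=\prod_{p\le w}p,\qquad B=\frac{\phi(W)}W\log x,\qquad \La=\frac{\phi(W)}W\Lambda,\qquad \sigma(N)=\sum_{\ell\mid N,\ \ell>w}\frac1\ell .
\]
For a given residue class $n_0$ modulo $W$ we write
\[
\langle f\rangle=\frac Wx\sum_{x\le n\le2x,\ n\equiv n_0\,(W)}f(n).
\]
All estimates are uniform in $n_0$. Finally, $\lambda_F(n)=\sum_{d\mid n}\mu(d)F(\log_xd)$.

\section{The GPY sieve}\label{S2}

\subsection{Important definitions}
Theorem~\ref{T3} needs cutoff functions that vary with $x$, so we allow this from the start. Fix a small $\varepsilon_0>0$.

\begin{defn}[Sieve weights]\label{basic}
A basic weight is a function $\Theta=\gamma B\lambda_F\lambda_G$, where $0<\gamma\le1$ and $F,G:[0,\infty)\to\mathbb R$ are smooth, supported in $[0,1]$, and satisfy the following conditions. There is a complex measure $\pi_F$ on $\operatorname{Re}z\ge1/\log x$ with $F(t)=\int x^{-tz}\,d\pi_F(z)$ and
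\begin{equation}\label{b1}
\int\big(1+|z|(\log x)^{\varepsilon_0}\big)^A\,d|\pi_F|(z)\ll_A1\qquad\text{for all }A,
\end{equation}
and likewise for $G$. In addition,
\begin{equation}\label{b2}
\gamma\log x\iint\Big|\frac{zz'}{z+z'}\Big|\,d|\pi_F|(z)\,d|\pi_G|(z')\ll\log\log x,\qquad M(\Theta):=\gamma\int_0^\infty F'G'\ll1 .
\end{equation}
A sieve weight with shifts $h_1,\dots,h_k$ is a sum or integral, with coefficients of bounded total mass, of products $\prod_i\Theta_i(n+h_i)$ of basic weights. Its mean is the same combination of the numbers $\prod_iM(\Theta_i)$.
\end{defn}

The main example is $F(t)=F^*(t/\eta)$, $G(t)=G^*(t/\eta)$ and $\gamma=\eta$, where $(\log x)^{\varepsilon_0-1}\le\eta\le1$ and $F^*,G^*$ have bounded supports and bounded derivatives of each order. To check the conditions, apply Fourier inversion to a smooth compactly supported extension of $e^tF^*(t)$. This gives a measure on the line $z=(1+i\xi)/(\eta\log x)$ whose density decays rapidly in $\xi$.

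If $F$ and $G$ vanish beyond $t_1$ and $t_2$, then $\Theta$ is $O(B)$ times a divisor sum of level $x^{t_1+t_2}$.

\begin{defn}[Maynard--Tao weights]\label{MT}
Let $(h_1,\dots,h_k)$ be admissible, and choose $n_0$ with every $n_0+h_i$ coprime to $W$. Let $\mathcal R\subseteq[0,\frac12)^k$ be relatively open and closed under decreasing any coordinate. Take finitely many fixed real numbers $c_j$ and fixed smooth functions $f_{j,i}$, with each product $\prod_if_{j,i}(t_i)$ nonzero and compactly supported in $\mathcal R$. Set
\[
\nu_0(n)=B^k\Big(\sum_jc_j\prod_i\lambda_{f_{j,i}}(n+h_i)\Big)^2,\qquad
\nu_l(n)=B^{k-1}\Big(\sum_jc_jf_{j,l}(0)\prod_{i\ne l}\lambda_{f_{j,i}}(n+h_i)\Big)^2
\]
for $1\le l\le k$. For $F\in L^2(\mathcal R)$ put $I(F)=\int F^2$ and $J_l(F)=\int(\int F\,dt_l)^2\prod_{i\ne l}dt_i$.
\end{defn}

With $F_\nu=\sum_jc_j\prod_if_{j,i}'(t_i)$, the sieve weights $\nu_0$ and $\nu_l$ have means $I(F_\nu)$ and $J_l(F_\nu)$.

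\subsection{Main sieve statement}
The following is the criterion of~\cite{May,Poly}, with its arithmetic input made an assumption.

\begin{prop}\label{P1}
Let $\beta>0$. Suppose that all weights in Definition~\ref{MT} satisfy
\begin{equation}\label{input}
\langle\nu_0\rangle=I(F_\nu)+o(1),\qquad\langle\La(n+h_l)\nu_l(n)\rangle\ge\beta J_l(F_\nu)-o(1)\quad(1\le l\le k).
\end{equation}
If some $F\in L^2(\mathcal R)$ has $\beta\sum_lJ_l(F)>mI(F)$, then infinitely many translates of $(h_1,\dots,h_k)$ contain at least $m+1$ primes.
\end{prop}

\begin{proof}
Linear combinations of products of smooth bump functions, supported on closed boxes in $\mathcal R$, are dense in $L^2(\mathcal R)$. Each such combination has the form $F_\nu$, because $\mathcal R$ is closed under decreasing coordinates. Since $I$ and $J_l$ are continuous, we may assume $F=F_\nu$.

If $n\in[x,2x]$ and $n+h_l$ is prime, then $\lambda_{f_{j,l}}(n+h_l)=f_{j,l}(0)$. In that case $\nu_0(n)=B\nu_l(n)=(1+o(1))\La(n+h_l)\nu_l(n)$. Higher prime powers contribute $o(1)$, as $\nu_l\ll x^{o(1)}$. Hence
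\[
\Big\langle\nu_0(n)\Big(\sum_l1_{\mathbb P}(n+h_l)-m\Big)\Big\rangle\ge\beta\sum_lJ_l(F)-mI(F)-o(1),
\]
which is positive for large $x$. Since $\nu_0\ge0$, the claim follows.
\end{proof}

\subsection{Asymptotics}
We now compute the main term of \eqref{corr} for basic weights. The argument follows \cite[Lemma 4.1]{Poly}, with the dependence on the forms made explicit. No bound on the total level is needed, because we average over a full period.

\begin{lemma}\label{model}
Let $\psi_1,\dots,\psi_s$ be a system of height $x^{O(1)}$ with $W\mid a_i$ for all $i$. Put $\Delta=\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i)$. For basic weights $\Theta_i$ and some $C=C(s)$,
\[
\E\prod_i\Theta_i(\psi_i(n))=\prod_iM(\Theta_i)+o(1)+O\big(e^{C\sigma(\Delta)}-1\big).
\]
\end{lemma}

\begin{proof}
Write $\Theta_i=\gamma_iB\lambda_{F_i}\lambda_{G_i}$. No prime $\ell\le w$ divides a value of $\psi_i$. By the Chinese remainder theorem, the mean equals $B^s\prod_i\gamma_i$ times the integral of $\prod_{\ell>w}E_\ell$ against $\prod_id\pi_{F_i}(z_i)\,d\pi_{G_i}(z_i')$, where
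\[
E_\ell=\frac1\ell\sum_{n\bmod\ell}\ \prod_{i:\ \ell\mid\psi_i(n)}(1-\ell^{-z_i})(1-\ell^{-z_i'}).
\]
Each form has at most one root modulo $\ell$. So $E_\ell=1+O(\ell^{-1-1/\log x})$, and the product converges absolutely and is at most $(\log x)^{O(1)}$ in size. By \eqref{b1}, we may restrict all variables to $|z|\le Z:=(\log x)^{-\varepsilon_0/2}$ at a cost of $o(1)$.

Let $\zeta_W(z)=\prod_{\ell>w}(1-\ell^{-z})^{-1}$, and define $Q_\ell$ by factoring, prime by prime,
\[
\prod_{\ell>w}E_\ell=\prod_{\ell>w}Q_\ell\cdot\prod_i\frac{\zeta_W(1+z_i+z_i')}{\zeta_W(1+z_i)\zeta_W(1+z_i')} .
\]
If $\ell\nmid\Delta$, the forms have $s$ distinct roots modulo $\ell$. Then $Q_\ell-1$ and its derivatives with respect to the variables $\ell^{-z_i},\ell^{-z_i'}$ are $O(\ell^{-2})$. If $\ell\mid\Delta$, they are $O(\ell^{-1})$. We have $|\ell^{-z}-1|\le|z|\log\ell$ and $\sum_{\ell\mid\Delta}\log\ell/\ell\ll\log\log x$. Hence
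\[
\prod_{\ell>w}Q_\ell=\mathfrak S\,(1+O(Z\log\log x)),
\]
where $\mathfrak S$ is the value at the origin. It satisfies $\mathfrak S=\exp(O(1/w+\sigma(\Delta)))\ll(\log\log x)^{O(1)}$.

Also $\zeta_W(1+z)=\frac{\phi(W)}{Wz}(1+O(Z\log w))$ for $|z|\le2Z$. The normalized integrand is therefore
\[
\mathfrak S\,(1+O(Z\log\log x))\prod_i\Big(\gamma_i\log x\,\frac{z_iz_i'}{z_i+z_i'}\Big).
\]
The error term contributes $o(1)$ by \eqref{b2}. In the main term, \eqref{b1} lets us remove the restriction $|z|\le Z$ again. Differentiating the representations of $F$ and $G$ gives $\log x\iint\frac{zz'}{z+z'}\,d\pi_F\,d\pi_G=\int_0^\infty F'G'$. So the mean is $\mathfrak S\prod_iM(\Theta_i)+o(1)$, and the lemma follows.
\end{proof}

\section{Equidistribution estimates}\label{S3}

\subsection{Important definitions}
Let $(\log x)^{\varepsilon_0-1}\le\eta\le1/60$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $u(s)=s(1-\chi(s))$ and
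\[
F_0(t)=1-\chi(4t/\eta),\qquad F_1(t)=(1-t)\,\chi\big((1-t)/\eta\big),\qquad G_v(t)=u'(t/\eta+v).
\]

\begin{defn}[Decomposition]\label{dec}
With $U(n;v)=\sum_{e\mid n}\mu(e)\,u(\eta^{-1}\log_xe+v)$ and $v_n=\eta^{-1}\log_x(n/n^*)$, set
\begin{gather*}
\Lambda^\sharp=B\lambda_{F_0}\lambda_{F_1},\qquad
\rho=\eta B\Big(\lambda_{F_0}^2+\int_{-1}^2\lambda_{G_v}^2\,dv\Big),\\
g(n)=\eta B\,\mu(n^*)\lambda_{F_0}(n)U(n;v_n).
\end{gather*}
\end{defn}

By the example after Definition~\ref{basic}, $\rho$ is a sieve weight. Its level is $x^{6\eta}$, and its mean is the absolute constant
\[
C_0=4\int\chi'(s)^2\,ds+\int_{-1}^2\int_v^\infty u''(s)^2\,ds\,dv .
\]

\begin{lemma}\label{decomp}
{\rm(i)} $\Lambda^\sharp$ is a basic weight of level $x^{1-\eta/2}$ and mean $1$.

{\rm(ii)} We have $|g|\le\rho$. If $p>x^{3\eta}$, then $\rho(pm)=\rho(m)$. If also $p\nmid m$, then $g(pm)=-g(m)$.

{\rm(iii)} Uniformly on $[x,3x]$ we have $\La\lambda_{F_0}=\Lambda^\sharp+g+o(\rho)$.
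\end{lemma}

\begin{proof}
(i) For $j\ge2$ we have $\|F_1^{(j)}\|_1\ll\eta^{2-j}$. Fourier inversion therefore represents $F_1$ on the line $z'=(1+i\xi')/\log x$, with density $O_A((1+|\xi'|)^{-2}(1+\eta|\xi'|)^{-A})$. This gives \eqref{b1}. Represent $F_0$ on the line $z=(1+i\xi)/(\eta\log x)$. Since $|z+z'|\ge\operatorname{Re}z$, we have $\log x\,|zz'/(z+z')|\le|1+i\xi||1+i\xi'|$. The first expression in \eqref{b2} is thus $O(\log(1/\eta))$. Finally, $F_1'=-1$ on the support of $F_0$, so the mean is $F_0(0)=1$.

(ii) We have $\partial_vU(n;v)=\lambda_{G_v}(n)$, and $U(n;v)=0$ for $v\ge2$. As $v_n\ge0$, this gives
\[
|g|\le\eta B\int_0^2|\lambda_{F_0}\lambda_{G_v}|\,dv\le\rho .
\]
For $v\ge-1$, divisors exceeding $x^{3\eta}$ contribute nothing to $\lambda_{F_0}$, $\lambda_{G_v}$ or $U(\cdot\,;v)$. If $p\nmid m$, then $(pm)^*=pm^*$ and $v_{pm}=v_m$. The two identities follow.

(iii) For $n>1$ we have $\La(n)=B\sum_{d\mid n}\mu(d)(1-\log_xd)$. Insert $1-t=F_1(t)+\eta u((1-t)/\eta)$, and substitute $d=n^*/e$ in the second part. This gives
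\[
\La(n)=B\lambda_{F_1}(n)+\eta B\mu(n^*)U(n;v_n-\epsilon_n),\qquad\epsilon_n=\frac{\log(n/x)}{\eta\log x}=o(1).
\]
By Cauchy--Schwarz, $|U(n;v_n-\epsilon_n)-U(n;v_n)|^2\le\epsilon_n\int_{-1}^2\lambda_{G_v}(n)^2\,dv$. After multiplying by $\lambda_{F_0}(n)$, the error from dropping $\epsilon_n$ is at most $\epsilon_n^{1/2}\rho(n)$.
\end{proof}

\subsection{Primes against a sieve weight}
Let $6\eta\le\delta\le1/10$, and let $\mathcal P$ be the set of primes in $(x^{3\eta},x^\delta]$. Put
\[
V=\sum_{p\in\mathcal P}\frac1p=\log\frac{\delta}{3\eta}+o(1).
\]
Let $h_1,\dots,h_k$ be fixed distinct nonzero integers, with $n_0$ and every $n_0+h_i$ coprime to $W$.

We will sum over $m$ in a subinterval of $[x/q,2x/q]$ with $qm\equiv n_0\ (W)$. Here $q$ is $1$, $p$ or $pp'$, for distinct $p,p'\in\mathcal P$. Writing $m=Wn+r$ with $W<r\le2W$ puts such a sum in the setting of \eqref{corr}, with
\begin{equation}\label{sizes}
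y=\frac{2x}{qW}\ge x^{1-3\delta},\qquad K\le3Wx^{2\delta}.
\end{equation}
For $q=1$ the height is at most $3W$. The forms that occur are $m$ and $qm+h_i$. When $q=p$ and $p'\equiv p\ (W)$, the forms $p'm+h_i$ may occur as well.

As forms in $n$, these are primitive and distinct for large $x$. The prime factors of $\Delta$ above $w$ divide $q$, except when the last family is present. In that case they divide
\[
\Delta_{p,p'}=pp'\prod_{i,j}(ph_j-p'h_i)\ne0 .
\]

\begin{prop}\label{P2}
Let $\nu$ and $\nu^+\ge0$ be real sieve weights with shifts $h_1,\dots,h_k$ and means $J$ and $J^+$. Suppose that $|\nu(n)|\le\nu^+(n)$ for all but $O(x^{1/2})$ integers $n\in[x,2x]$. Suppose also that \eqref{corr} holds for the products of divisor sums obtained by expanding the following:
\begin{itemize}
\item[(I)] $\Lambda^\sharp(m)\nu(m)$, with $q=1$;
\item[(II)] $\rho(m)\nu^+(qm)$ for each $q$ as above, and, with $q=p$, both $\rho(m)\nu(pm)$ and $\rho(m)\nu(pm)\nu(p'm)$, where $p'\ne p$ and $p'\equiv p\ (W)$.
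\end{itemize}
Then
\[
|\langle\La\nu\rangle-J|\le C_0(J^++|J|)V^{-1/2}+o(1).
\]
\end{prop}

The constant $C_0$ does not depend on $k$. This is what makes Theorem~\ref{T2} possible.

\subsection{Proofs}
We first show that the error term of Lemma~\ref{model} is small on average. For $P\ge x^{3\eta}$, let $\mathcal Q$ be the set of primes of $\mathcal P\cap(P,2P]$ in one residue class modulo $W$. Put $N_P=P/(\phi(W)\log P)$, so that $|\mathcal Q|\ll N_P$.

\begin{lemma}\label{avg}
For fixed $C>0$ we have $\sum_{p\ne p'\in\mathcal Q}\big(e^{C\sigma(\Delta_{p,p'})}-1\big)=o(N_P^2)$.
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, it suffices to treat one factor $N=ph_j-p'h_i$, with a larger $C$. For large $w$,
\[
e^{C\sigma(N)}-1\le\sum_{d\mid N,\ (d,W)=1,\ d>1}\mu^2(d)\frac{(2C)^{\omega(d)}}d .
\]
Since $0<|N|\ll P$, the terms with $d>P^{1/2}$ total $P^{-1/2+o(1)}$. For $d\le P^{1/2}$ and given $p'$, the condition $d\mid N$ places $p$ in one class modulo $dW$. By the Brun--Titchmarsh inequality there are $O(N_P/\phi(d))$ such $p$. It remains to note that $\sum_{d>w}(2C)^{\omega(d)}/(d\phi(d))=o(1)$.
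\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Every function below is bounded by a fixed power of $\tau(n)\prod_i\tau(n+h_i)\log x$. So its moments on $[x,2x]$ are at most $(\log x)^{O(1)}$, and sets of $O(x^{1/2})$ integers are negligible. In particular, we may replace $\La$ by $\La\lambda_{F_0}$.

\medskip
\emph{Step 1: Type I.} By (I) and Lemma~\ref{model}, $\langle\Lambda^\sharp\nu\rangle=J+o(1)$. By (II), $\langle\rho\nu^+\rangle\ll1$.

The trivial bound for \eqref{corr} gives $\langle\Lambda^\sharp\rangle=1+o(1)$ and $\langle\rho\rangle\ll1$. The Siegel--Walfisz theorem gives $\langle\La\rangle=1+o(1)$. So Lemma~\ref{decomp}(iii) yields $\langle g\rangle=o(1)$. With $\nu^\circ=\nu-J$, the same lemma now gives
\begin{equation}\label{st1}
\langle\La\nu\rangle=J+\langle g\nu^\circ\rangle+o(1).
\end{equation}

\emph{Step 2: extracting a prime factor.} Put $R=\rho\,(\nu^++|J|)$ and $T=C_0(J^++|J|)$. Then $|g\nu^\circ|\le R$ outside a negligible set. Since $\rho(qm)=\rho(m)$, (II) and Lemma~\ref{model} give
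\[
\langle R\,1_{q\mid n}\rangle=(T+o(1))/q
\]
uniformly for $q\in\{1,p,pp'\}$. Let $\omega_{\mathcal P}(n)$ count the prime factors of $n$ in $\mathcal P$. Expanding the square, we find $\langle R\,(1-\omega_{\mathcal P}/V)^2\rangle=T/V+o(1)$. By Cauchy--Schwarz,
\begin{equation}\label{st2}
\big|\langle g\nu^\circ\rangle-V^{-1}\langle g\nu^\circ\omega_{\mathcal P}\rangle\big|\le TV^{-1/2}+o(1).
\end{equation}

\emph{Step 3: Type II.} In $\langle g\nu^\circ\omega_{\mathcal P}\rangle$, write $n=pm$ and replace $g(pm)$ by $-g(m)$. This changes only the terms with $p^2\mid n$, each by at most $2\rho(n)|\nu^\circ(n)|$. There are $O(x^{1-3\eta})$ such $n$, and $x^\eta$ exceeds every power of $\log x$. So the change is $o(1)$ by Cauchy--Schwarz.

Split $\mathcal P$ into sets $\mathcal Q$ as in Lemma~\ref{avg}, with $P=2^jx^{3\eta}$. For a given $\mathcal Q$, the variable $m$ lies in one class modulo $W$ and in $[x/2P,2x/P]$. The contribution of $\mathcal Q$ is at most $WS/x$ in absolute value, where
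\[
S=\sum_m\rho(m)\Big|\sum_{p\in\mathcal Q,\ pm\in[x,2x]}\nu^\circ(pm)\Big| .
\]
Put $Y=x/(PW)$. The trivial case of \eqref{corr} gives $\sum_m\rho(m)\ll Y$, so
\[
S^2\ll Y\sum_{p,p'\in\mathcal Q}\ \sum_{m:\ pm,\,p'm\in[x,2x]}\rho(m)\nu^\circ(pm)\nu^\circ(p'm).
\]
In the double sum, the terms with $p=p'$ total at most
\[
\sum_{x\le n\le2x}\rho(n)\nu^\circ(n)^2\omega_{\mathcal P}(n)\ll x(\log x)^{O(1)}=o(YN_P^2).
\]
For $p\ne p'$, expand $\nu^\circ(pm)\nu^\circ(p'm)$ into four terms, and apply (II) and Lemma~\ref{model} to each. The four sums run over the same interval, and their means are $C_0J^2$, $-C_0J^2$, $-C_0J^2$ and $C_0J^2$. These cancel, leaving
\[
o(Y)+O\big(Y(e^{C\sigma(\Delta_{p,p'})}-1)\big).
\]
By Lemma~\ref{avg}, $S=o(YN_P)$, uniformly in $\mathcal Q$. Summing over the $\phi(W)$ classes and over $P$ gives
\[
\langle g\nu^\circ\omega_{\mathcal P}\rangle=o\Big(1+\sum_P\frac1{\log P}\Big)=o(V).
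\]
Together with \eqref{st1} and \eqref{st2}, this proves the proposition.
\end{proof}

\section{Finding permissible parameters}\label{S4}

One divisor sum can always be traded for a larger height.

\begin{lemma}\label{open}
Let $D_1\le y^{1-\varepsilon}$ and $D_2,\dots,D_s\le y$. Suppose that, uniformly for $d\le D_1$, \eqref{corr} holds with $y/d$ in place of $y$, for levels $D_2,\dots,D_s$ and height $2KD_1$. Then \eqref{corr} holds for levels $D_1,\dots,D_s$ and height $K$.
\end{lemma}

\begin{proof}
Expand $f_1$. The condition $d\mid\psi_1(n)$ either has no solutions or means $n=r+dn'$ for one $r\in[0,d)$. For $i\ge2$ write $\psi_i(r+dn')=e_i\psi_i'(n')$ with $\psi_i'$ primitive. Since $(a_i,b_i)=1$, we have $e_i\mid d$. The $\psi_i'$ form a system of height $2KD_1$.

An integer $d'$ divides $e_iN$ exactly when $d'/(d',e_i)$ divides $N$. Hence $N\mapsto\tau(d)^{-3}f_i(e_iN)$ is a divisor sum of level $D_i$, and the assumption evaluates the sum over $n'$. The errors total
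\[
\ll\sum_{d\le D_1}\tau(d)^{3s}\frac{y}{d(\log y)^A}\ll y(\log y)^{O(1)-A}.
\]
The number of $n'$ is $|I\cap\mathbb Z|/d+O(1)$. The first part gives the main term $|I\cap\mathbb Z|\,\E\Phi$. By H\"older's inequality, the mean over a period in $n'$ is $O(\tau(d)^{3s}(\log y)^{O(1)})$. So the second part contributes $O(y^{1-\varepsilon/2})$.
\end{proof}

\begin{prop}\label{P3}
{\rm(a)} Assume $\mathrm A(L)$ with $L>1$, and let $\vartheta=\min\{L-1,L/2\}$. Then \eqref{input} holds with $\beta=1$ and
\[
\mathcal R=\Big\{t\in[0,\tfrac12)^k:\ \sum_{i\ne l}t_i<\frac\vartheta2\text{ for every }l\Big\}.
\]

{\rm(b)} There is an absolute constant $C_1\in(0,\frac12)$ such that $\mathrm B(\theta)$ implies \eqref{input} with $\beta=\frac12$ and $\mathcal R=[0,C_1\theta)^k$.
\end{prop}

\begin{proof}
For the second part of \eqref{input}, replace $n$ by $n-h_l$, which changes the average by $o(1)$. We then use Proposition~\ref{P2} with shifts $h_i-h_l$ for $i\ne l$, and with $\nu=\nu^+$ the translate of $\nu_l$.

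(a) In each of the finitely many terms of $\nu_0$, the $i$th factor has level $x^{\theta_i}$, where $\theta_i<1$ and $\sum_{i\ne l}\theta_i<\vartheta$ for every $l$. Choose $\varepsilon_1\in(0,\frac12)$ so small that the numbers $\theta_i'=\theta_i/(1-\varepsilon_1)$ always satisfy
\[
\theta_i'<1,\qquad\sum_{i\ne l}\theta_i'<\vartheta-\varepsilon_1 .
\]
For $y\ge x^{1-\varepsilon_1}$ the levels are at most $y^{\theta_i'}$. The exponents for $\nu_0$ total less than $\vartheta+1\le L$. So $\mathrm A(L)$ and Lemma~\ref{model} give the first part of \eqref{input}.

In the sums (II), assign to $\rho$ the level $y^{\varepsilon_1}$. The exponents then total less than $2\vartheta\le L$. Let $\kappa$ be the least height exponent that $\mathrm A(L)$ supplies for these finitely many cases, and put $\delta=\min\{\varepsilon_1,\kappa\}/10$. This choice does not involve $\eta$.

Now take any fixed $\eta\le\delta/6$. By \eqref{sizes} we have $y\ge x^{1-\varepsilon_1}$, $x^{6\eta}\le y^{\varepsilon_1}$ and $K\le y^\kappa$, so (II) holds. In (I), $\Lambda^\sharp$ has level at most $y^{1-\eta/3}$. The exponents total less than $1+\vartheta\le L$ and the height is $O(W)$, so (I) holds too. Proposition~\ref{P2} now applies, and letting $\eta\to0$ makes $V$ arbitrarily large.

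(b) Take $\delta=1/10$. Choose an absolute constant $\eta\le1/60$ with $2C_0(\log(\delta/3\eta))^{-1/2}<\frac12$, and put $C_1=\eta/8$. Every factor of $\nu_0$ and $\nu_l$ has level $x^{\theta\eta/4}$, so $\mathrm B(\theta)$ evaluates $\langle\nu_0\rangle$.

In (I) and (II), apply Lemma~\ref{open} to $\Lambda^\sharp$ and $\rho$ respectively. In both cases $y/d\ge x^{\eta/4}$. So the remaining levels are at most $(y/d)^\theta$, and the height is at most a fixed power of $y/d$. Thus $\mathrm B(\theta)$ gives (I) and (II), and Proposition~\ref{P2} gives the claim.
\end{proof}

\section{Final steps}\label{S5}

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) We use a function of the kind introduced in~\cite{May}. Fix $\varepsilon\in(0,1)$, and put $a=(1-\varepsilon)/(k\log k)$ and $b=1/\log k$. Let $F(t)=\prod_it_i^{-1}$ on the part of $[a,b]^k$ where $\sum_it_i<1$, and let $F=0$ elsewhere.

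Let $X_1,\dots,X_{k-1}$ be independent random variables with density proportional to $t^{-2}$ on $[a,b]$. As $k\to\infty$, their sum has mean $1-\varepsilon+o(1)$ and variance $O(kab)=o(1)$. By Chebyshev's inequality it is less than $1-b$ with probability $1-o(1)$. Therefore
\[
\frac{\sum_lJ_l(F)}{I(F)}\ge(1-o(1))\,k\,\frac{(\log(b/a))^2}{1/a-1/b}=(1-\varepsilon-o(1))\log k .
\]
Replacing $F(t)$ by $F(2t/\vartheta)$ multiplies this ratio by $\vartheta/2$. For large $k$, the new function vanishes outside the region of Proposition~\ref{P3}(a). So Proposition~\ref{P1} gives $H_m\le H(k)$ as soon as $\frac\vartheta2(1-\varepsilon-o(1))\log k>m$. Since $H(k)\ll k\log k$ and $\varepsilon$ is arbitrary, (i) follows.

(ii) Here $\vartheta=2m$ and $k=2m+1$, so the region is all of $[0,\frac12)^k$. Its indicator function has $\sum_lJ_l/I=k/2>m$, and Proposition~\ref{P1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
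Apply Propositions~\ref{P1} and~\ref{P3}(b) to the indicator function of $[0,C_1\theta)^k$. They show that every admissible $k$-tuple has infinitely many translates containing at least $C_1\theta k/2$ primes. Hence $H_m\ll_\theta m\log m$, and the lower bound follows from $H_m\ge H(m+1)$.

For the last claim, take the admissible tuple $(k!,2\cdot k!,\dots,k\cdot k!)$ with $k$ large. By Szemer\'edi's theorem, the primes in each of these translates include an $r$-term progression. One common difference must occur infinitely often.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
For a multiplicative function $h$, put
\[
\mathcal M(h;X,Q)=\inf\sum_{p\le X}\frac{1-\operatorname{Re}h(p)\overline{\chi}(p)p^{-it}}p,
\]
where the infimum is over $|t|\le X$ and Dirichlet characters $\chi$ of modulus at most $Q$. We use the following special case of \cite[Theorem 3.1]{TT}.

\begin{lemma}[Tao--Ter\"av\"ainen]\label{TTl}
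There is an absolute constant $C_2\in(0,1)$ with the following property. Let $1\le\mathcal L\le\log X$. Let $h,h'$ be $1$-bounded multiplicative functions with $\exp\mathcal M(h;X^2,(\log X)^{1/125})\gg\mathcal L$. Then there is a set $\mathcal E$ with $\int_{\mathcal E}dt/t\ll\mathcal L^{-C_2}\log X$ such that
\[
\frac Wx\sum_{x<n\le2x,\ n\equiv n_0\,(W)}h(n)h'(n+2)\ll\mathcal L^{-C_2}
\]
for all $x\in[\sqrt X,X]\setminus\mathcal E$ and all integers $1\le n_0\le W\le\mathcal L^{C_2}$.
\end{lemma}

Suppose $h(p)=-1$ for all $p\ge\exp((\log X)^{0.7})$. By the Vinogradov--Korobov estimates, these primes alone contribute at least $0.3\log\log X-O(1)$ to $\mathcal M$; see \cite[(1.12)]{MRT}. For such $h$ we may therefore take $\mathcal L=(\log X)^{1/4}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $c=C_2/2000$, $\varepsilon_0=c/6$, $w=\log\log\log X$ and $E=\exp((\log X)^c)$. Let $x\in[\sqrt X,X]$ and $(n_0(n_0+2),W)=1$. Write $\Lambda_E^\sharp$, $\rho_E$ and $g_E$ for the functions of Definition~\ref{dec} with parameter $\log E/\log x$. Note that $g_E$ does not depend on $x$.

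\medskip
\emph{Step 1: reduction to $g_E$.} We apply Proposition~\ref{P2} with
\[
\nu(n)=\Lambda_E^\sharp(n+2),\qquad\eta=(\log x)^{c/6-1},\qquad\delta=(\log x)^{c/5-1},
\]
so that $V\to\infty$. Fix a smooth $F$ supported in $[0,\frac18]$ with $F(0)=1$. By Lemma~\ref{decomp}, we may take $\nu^+(n)=2B\lambda_F(n+2)^2+2\rho_E(n+2)$. The only exceptions to $|\nu|\le\nu^+$ occur where $n+2$ is a higher prime power. The sums involving $\nu^+$ lie in the trivial range of \eqref{corr}.

The sum (I) is covered by $\mathrm U$ with exponent $c/7$. In the remaining sums (II), apply Lemma~\ref{open} to $\rho$. We then have $y/d\ge x\exp(-3(\log x)^{c/5})$, height at most $\exp(3(\log x)^{c/5})$, and at most two divisor sums, of level $xE^{-1/2}$. This is covered by $\mathrm U$ with exponent $c/2$. Hence
\[
\langle\La(n)\Lambda_E^\sharp(n+2)\rangle=1+o(1).
\]
The same argument with shift $-2$ gives $\langle\Lambda_E^\sharp(n)\La(n+2)\rangle=1+o(1)$. By $\mathrm U$ and Lemma~\ref{model}, $\langle\Lambda_E^\sharp(n)\Lambda_E^\sharp(n+2)\rangle=1+o(1)$.

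Now expand $(\La-\Lambda_E^\sharp)(n)\,(\La-\Lambda_E^\sharp)(n+2)$. Using Lemma~\ref{decomp}(iii) and the unconditional bound $\langle\rho_E(n)\rho_E(n+2)\rangle\ll1$, we obtain
\begin{equation}\label{twin}
\langle\La(n)\La(n+2)\rangle=1+\langle g_E(n)g_E(n+2)\rangle+o(1).
\end{equation}

\emph{Step 2: the correlation of $g_E$.} Let $\omega_E(n)$ count the prime factors of $n$ up to $E^3$. Only divisors composed of these primes contribute to $\lambda_{F_0}(n)$ and $U(n;v_n)$. Apply Fourier inversion to $F_0$ and to $u$ on $[0,\infty)$. This writes $g_E(n)$ as $4^{\omega_E(n)}$ times an integral, of total mass $O(\log E)$, of the functions
\[
\mu(n^*)\,(n/n^*)^{-z'}\prod_{p\mid n,\ p\le E^3}\frac{(1-p^{-z})(1-p^{-z'})}4,\qquad\operatorname{Re}z=\operatorname{Re}z'=\frac1{\log E}.
\]
Each of these is multiplicative, $1$-bounded, and equal to $-1$ at all primes above $E^3$.

Put $K_0=\lceil100\log\log E\rceil$, and write $g_E=g_1+g_2$, where $g_2$ is the part with $\omega_E(n)>K_0$. For fixed $t\ge1$ we have $\sum_{n\le3x}t^{\omega_E(n)}\ll x(\log E)^{t-1}$. Therefore
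\[
\sum_{n\le3x}g_E(n)^2\ll x(\log E)^{17},\qquad\sum_{n\le3x}g_2(n)^2\ll2^{-K_0}x(\log E)^{33}\ll x(\log E)^{-36}.
\]
By Cauchy--Schwarz, replacing $g_E$ by $g_1$ in \eqref{twin} costs $O(W(\log E)^{-9})=o(1)$.

For integers $j\ge0$ we have
\[
4^j1_{j\le K_0}=\int_0^1e^{2\pi ijt}\sum_{0\le j'\le K_0}4^{j'}e^{-2\pi ij't}\,dt .
\]
Taking $j=\omega_E(n)$ shows that $g_1$ is an integral, of total mass $O((\log E)^{140})$, of $1$-bounded multiplicative functions equal to $-1$ at all primes above $E^3$. This representation does not depend on $x$.

Apply Lemma~\ref{TTl} to each pair of these functions, using the trivial bound on $\mathcal E$. Integrating over the pairs gives
\[
\frac1{\log X}\int_{\sqrt X}^X|\langle g_1(n)g_1(n+2)\rangle|\,\frac{dx}x\ll(\log X)^{280c-C_2/4}=o(1).
\]

Finally, sum \eqref{twin} over the $\prod_{2<p\le w}(p-2)$ permitted classes $n_0$. The other classes contribute $o(x)$ to $\sum\Lambda(n)\Lambda(n+2)$. Since $W\phi(W)^{-2}\prod_{2<p\le w}(p-2)\to\mathfrak S_2$, the asymptotic follows. Higher prime powers also contribute only $o(x)$, so there are infinitely many twin primes.
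\end{proof}

\end{document}
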